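# One Hamiltonian determines the Gaudin algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybnikov proved that the universal Gaudin algebra $\mathcal A\subset U(t^{-1}\mathfrak g[t^{-1}])$ is the centralizer of one particular quadratic element. For simple $\mathfrak g$ we show that it is the centralizer of each of its nonscalar elements, and that this rigidity survives specialization to finitely many points. For $n\ge3$ and all pairwise distinct $z_1,\dots,z_n$, the centralizer in $U(\mathfrak g)^{\otimes n}$ of a single Gaudin Hamiltonian is generated by the Gaudin algebra and the diagonal copy of $\mathfrak g$. The same holds for every element of the Gaudin algebra outside an explicit central subalgebra. We prove analogous results for irregular singularities and for shift of argument algebras. In particular, Vinberg's quantization problem has a unique solution for every regular semisimple element.

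## 1. Introduction

### 1.1. The algebras

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$, with adjoint group $G$, Cartan subalgebra $\mathfrak h$, positive roots $R_+$ and Weyl group $W$. Identify $\mathfrak g$ with $\mathfrak g^*$ by the Killing form and let $\{x_c\}$ be an orthonormal basis. Let $\Phi=(\Phi_1,\dots,\Phi_r)$ be homogeneous generators of $S(\mathfrak g)^{\mathfrak g}$, of degrees $d_i$, with $\Phi_1=\sum x_c^2$. Subalgebras are unital. Symbols and $\operatorname{gr}$ refer to the PBW filtration.

Put $\mathfrak g_-=t^{-1}\mathfrak g[t^{-1}]$, $x[-k]=xt^{-k}$ and $\partial=d/dt$. Let $\bar S_i$ be the image of $\Phi_i$ under $x\mapsto x[-1]$. The elements $\partial^k\bar S_i$ freely generate a Poisson commutative algebra $A\subset S(\mathfrak g_-)$. By [FF, FFR], the $\bar S_i$ have $\mathfrak g$-invariant lifts $S_i$, with $S_1=\sum x_c[-1]^2$, such that the $\partial^kS_i$ generate a commutative algebra $\mathcal A\subset U(\mathfrak g_-)$ with $\operatorname{gr}\mathcal A=A$.

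We study two finite-dimensional specializations. Each consists of Lie algebras $\mathfrak k\subset\mathfrak q$, a Poisson commutative algebra $B\subset S(\mathfrak q)^{\mathfrak k}$ and a commutative algebra $\mathcal B\subset U(\mathfrak q)^{\mathfrak k}$.

**(G) Gaudin algebras** [FFR, FFT]. Let $p\in\mathbb C[z]$ be any monic polynomial of degree $n\ge2$. Put $\mathfrak q=\mathfrak g[z]/(p)$ and let $\mathfrak k=\mathfrak g$ be the constants. For $p(w)\neq0$ define a homomorphism
$$\operatorname{ev}_w:\mathfrak g_-\to\mathfrak q,\qquad x[-k]\mapsto x\,(w-z)^{-k}.$$
Put $B=\operatorname{ev}_w(A)$ and $\mathcal B=\operatorname{ev}_w(\mathcal A)$. Since $\operatorname{ev}_w\circ\,\partial=\partial_w\circ\operatorname{ev}_w$, these algebras do not depend on $w$. They are generated by the values of the rational functions $w\mapsto\operatorname{ev}_w(\bar S_i)$ and $w\mapsto\operatorname{ev}_w(S_i)$ respectively.

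If $p$ has distinct roots $z_1,\dots,z_n$, then $U(\mathfrak q)=U(\mathfrak g)^{\otimes n}$, $\mathfrak k$ is the diagonal, and $\mathcal B$ is the usual Gaudin algebra. It contains the Hamiltonians
$$H_i=\sum_{j\ne i}\frac{\Omega^{(ij)}}{z_i-z_j},\qquad \Omega^{(ij)}=\sum_c x_c^{(i)}x_c^{(j)}.$$

**(S) Shift of argument algebras.** Let $\mu\in\mathfrak h$ be regular, $\mathfrak q=\mathfrak g$ and $\mathfrak k=\mathfrak h$. The algebra $B=A_\mu$ is generated by the coefficients in $z$ of the $\Phi_i(x+z\mu)$. We take for $\mathcal B=\mathcal A_\mu$ the commutative algebra with $\operatorname{gr}\mathcal A_\mu=A_\mu$ constructed from $\mathcal A$ in [R3, FFT]. The algebra $A_\mu$ contains $\mathfrak h$ and the elements
$$q_h=\sum_{\alpha\in R_+}\frac{\alpha(h)}{\alpha(\mu)}\,e_\alpha e_{-\alpha}\qquad(h\in\mathfrak h),$$
where $(e_\alpha,e_{-\alpha})=1$; see [V, R2].

In both cases, let $\mathcal Z$ be the algebra generated by the centres of $U(\mathfrak q)$ and $U(\mathfrak k)$. Let $Z$ be the algebra generated by the Poisson centres of $S(\mathfrak q)$ and $S(\mathfrak k)$.

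### 1.2. Previous results

The strongest earlier results known to me are the following.

1. Rybnikov [R1] proved that $A$ is the Poisson centralizer of $\bar S_1$, that $\mathcal A$ is the centralizer of $S_1$, and that $\mathcal A$ is the only commutative lift of $A$ inside $U(\mathfrak g_-)^{\mathfrak g}$.
2. Rybnikov [R2] proved that $A_\mu$ is the Poisson centralizer of the space of all $q_h$, and has at most one commutative lift, for $\mu$ outside a countable union of proper subvarieties. This hypothesis is still present in [IR, §1.5]. In type A, Tarasov [T] proved uniqueness of the lift for all regular $\mu\in\mathfrak h$.
3. The algebra $B$ is maximal Poisson commutative in $S(\mathfrak q)^{\mathfrak k}$; see [PY] for (S) and [Y] for (G). This describes the invariants that commute with *all* of $B$.

Centralizers can grow under specialization, so the first result does not determine what commutes with the $H_i$ in $U(\mathfrak g)^{\otimes n}$.

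### 1.3. New results

**Theorem 1.** *In case (G) for every $p$, and in case (S) for every regular $\mu\in\mathfrak h$, the following hold.*

*(a) The Poisson centralizer in $S(\mathfrak q)$ of any $a\in B\setminus Z$ is $B\cdot S(\mathfrak k)$.*

*(b) The centralizer in $U(\mathfrak q)$ of any $a\in\mathcal B\setminus\mathcal Z$ is $\mathcal B\cdot U(\mathfrak k)$. Its centralizer in $U(\mathfrak q)^{\mathfrak k}$ is $\mathcal B$.*

The hypothesis on $a$ is optimal, because elements of $\mathcal Z$ commute with all of $U(\mathfrak q)^{\mathfrak k}$.

**Corollary 2.**

*(a) Let $n\ge3$ and let $z_1,\dots,z_n$ be any pairwise distinct numbers. The centralizer of any one $H_i$ in $U(\mathfrak g)^{\otimes n}$ is generated by the Gaudin algebra and the diagonal $\mathfrak g$.*

*(b) For every regular $\mu\in\mathfrak h$ and every $h\in\mathfrak h\setminus\mathbb C\mu$, the centralizer of $q_h$ in $U(\mathfrak g)$ is $\mathcal A_\mu$.*

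*(c) For every regular $\mu\in\mathfrak h$, the algebra $\mathcal A_\mu$ is the only commutative subalgebra of $U(\mathfrak g)$ with associated graded $A_\mu$. In case (G) with $n\geq3$, the algebra $\mathcal B$ is the only commutative subalgebra of $U(\mathfrak q)^{\mathfrak g}$ with associated graded $B$.*

We also strengthen all three parts of the theorem of [R1] in the universal setting.

**Theorem 3.**

*(a) The Poisson centralizer in $S(\mathfrak g_-)$ of any nonconstant element of $A$ is $A$. The centralizer in $U(\mathfrak g_-)$ of any nonscalar element of $\mathcal A$ is $\mathcal A$.*

*(b) For $\chi\in\mathfrak g$, let $\varphi_\chi$ be the automorphism $x[-k]\mapsto x[-k]+\delta_{k1}(\chi,x)$ of $U(\mathfrak g_-)$. If $\mathcal C\subset U(\mathfrak g_-)$ is a commutative subalgebra and $\operatorname{gr}\mathcal C$ contains $\bar S_1$ and $\partial\bar S_1$, then $\mathcal C\subset\varphi_\chi(\mathcal A)$ for a unique $\chi$. Hence the commutative lifts of $A$, with no invariance assumed, are exactly the algebras $\varphi_\chi(\mathcal A)$.*

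Simplicity of $\mathfrak g$ is needed in Theorems 1 and 3(a), since an element coming from one simple ideal commutes with the other ideals.

### 1.4. Method

The Hamiltonian flows of $B$ are linear on generalized Prym varieties. We degenerate the cameral curve to a union of $|W|$ rational curves. The linear relations among the vanishing cycles are then given by the root system. Irreducibility of the root system forces a very general Prym variety to have no proper connected subgroups other than tori. As a result, a single nontrivial flow has Zariski dense trajectories in very general fibres. The degeneration takes place in the space of values of the Hamiltonians, so no genericity of $p$ or $\mu$ is needed.

Linearization of Lax equations is classical. See [Gr], and see [Ga] for generalized Jacobians and [Sc, DG] for cameral curves. We prove the version we need. The use of vanishing cycles to prove irreducibility goes back to Lefschetz; for Hitchin systems of type A see [Ba]. The passage to centralizers through algebraic closedness follows [R1, R2].

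## 2. Standard facts

Write $\nabla_i(x)\in\mathfrak g$ for the gradient of $\Phi_i$ at $x$. Let $G_+\subset G$ be the Borel subgroup with Lie algebra $\mathfrak h+\mathfrak n$.

**(F1)** (See [K].) We have $\sum d_i=|R_+|+r$. The $\nabla_i(x)$ commute with $x$, and for regular $x$ they form a basis of its centralizer. The nonregular elements form a closed cone of codimension $3$. For $y\in\mathfrak h$ we have $\nabla_i(y)\in\mathfrak h$ and $\nabla_i(y+\mathfrak n)\subset\nabla_i(y)+\mathfrak n$. Each isotypic component of the adjoint action on $U(\mathfrak g)$ is finitely generated over the centre.

**(F2)** (The Grothendieck–Springer map over the regular locus; see [DG, §10].) Let $x\in\mathfrak g$ be regular and let $y\in\mathfrak h$ satisfy $\Phi(y)=\Phi(x)$. There is a unique $gG_+\in G/G_+$ with $\operatorname{Ad}(g^{-1})x\in y+\mathfrak n$. The map $(x,y)\mapsto gG_+$ is a $G$-equivariant morphism.

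**(F3)** [PPY, Theorem 1.1]. Suppose some homogeneous polynomials on a vector space have linearly independent differentials outside a subset of codimension at least $2$. Then the algebra they generate is algebraically closed in the polynomial ring.

**(F4)** ([RT]; see also [Y, §2].) Let $\deg p=n$, and identify $\mathfrak q=\mathfrak g[z]/(p)$ with its dual by the residue form of Section 5. The Poisson tensor has generic corank $nr$. The Poisson centre is freely generated by the $nr$ coefficients of the $\Phi_i(L(z))\bmod p$, where $L\in\mathfrak q$.

We also use the Picard–Lefschetz formula, Riemann's bilinear relations, and the basic theory of generalized Jacobians [Se, Ch. V].

## 3. Prym varieties near a split cameral curve

In Sections 3 and 4, fix a regular $\mu\in\mathfrak h$ and an integer $m\ge1$. Put $N=m|R_+|$ and assume $N>1$. Then $N>r$.

### 3.1. The curves

Let $\mathbb B$ be the affine space of tuples $b=(b_1,\dots,b_r)$ with
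$$b_i\in\Phi_i(\mu)z^{md_i}+\mathbb C[z]_{<md_i}.$$
Its dimension is $N+mr$. The *cameral curve* of $b$ is
$$C_b=\{(z,y)\in\mathbb C\times\mathfrak h:\ \Phi(y)=b(z)\}.$$
The group $W$ acts on $C_b$, with quotient the $z$-line.

Choose $\lambda(z)=\mu z^m-\mu'$, where $\mu'\in\mathfrak h$ makes the numbers $\alpha(\mu')/\alpha(\mu)$, for $\alpha\in R_+$, distinct and nonzero. Then $\prod_{\alpha\in R_+}\alpha(\lambda(z))$ has $N$ simple zeros $a_1,\dots,a_N$. Let $\alpha_k$ be the positive root vanishing on $\lambda(a_k)$, and let $s_k$ be its reflection. Every positive root occurs $m$ times among the $\alpha_k$. Put $b^0=\Phi(\lambda)$. The curve $C_{b^0}$ is the union of the graphs of $\sigma\lambda$ for $\sigma\in W$.

The stabilizer of $\lambda(a_k)$ in $W$ is $\{1,s_k\}$. Write $y=(x,y')$, where $x=\alpha_k(y)$ and $y'$ is the orthogonal projection to $\ker\alpha_k$. Then $\theta_k=x^2$ and $y'$ are local coordinates on $\mathfrak h/W=\mathbb C^r$ at $b^0(a_k)$.

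Near $(a_k,\lambda(a_k))$, the curve $C_b$ is the plane curve $x^2=\theta_k(b(z))$. For $b=b^0$ the right side has a double zero at $a_k$. By the Morse lemma with parameters, the equation becomes
$$x^2=\zeta^2+t_k(b).\tag{1}$$
Here $\zeta$ is a local coordinate on the $z$-line depending on $b$, and $t_k$ is holomorphic with $t_k(b^0)=0$.

**Lemma 4.** *The differentials $dt_1,\dots,dt_N$ are linearly independent at $b^0$.*

*Proof.* At $b^0$ we have $dt_k(\dot b)=d\theta_k(\dot b(a_k))$. Suppose all these numbers vanish. Consider the $\mathfrak h$-valued rational function
$$\dot\lambda(z)=\big(d_{\lambda(z)}\Phi|_{\mathfrak h}\big)^{-1}\dot b(z).$$
Its only possible finite poles are the $a_k$. Near $a_k$ its $y'$-component is regular. Its $x$-component is $d\theta_k(\dot b(z))/(2\alpha_k(\lambda(z)))$, which is also regular. Homogeneity of the $\Phi_i$ and regularity of $\mu$ give $\dot\lambda=O(z^{m-1})$ at infinity.

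Thus $\dot\lambda\in\mathfrak h[z]_{<m}$. Since $\dot\lambda$ determines $\dot b$, the common kernel of the $dt_k$ has dimension at most $mr=\dim\mathbb B-N$. ∎

Extend the $t_k$ to local coordinates at $b^0$. Let $\mathbb D$ be a small polydisc in these coordinates, and put $\mathbb D^\circ=\{b\in\mathbb D: t_1\cdots t_N\ne0\}$. Let $\Sigma$ be the complement in $\mathbb C$ of small disjoint discs around the $a_k$.

For $b\in\mathbb D^\circ$ the curve $C_b$ is smooth and has the following description.

- Over $\Sigma$ it consists of disjoint sheets $\Sigma_\sigma$, for $\sigma\in W$, which deform the graphs of the $\sigma\lambda$.
- Over the $k$-th disc it consists, by (1), of $|W|/2$ annuli. These join $\Sigma_\sigma$ to $\Sigma_{\sigma s_k}$.

In particular $C_b$ is connected. Its smooth completion $\bar C_b$ has one additional point $\infty_\sigma$ on each sheet. At this point $1/z$ is a local coordinate and $y/z^m=\sigma\mu$.

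### 3.2. Vanishing cycles

Let $Q^\vee$ be the coroot lattice and $\mathfrak h_{\mathbb Q}=Q^\vee\otimes\mathbb Q$. Put
$$H=(H_1(C_b,\mathbb Q)\otimes\mathfrak h_{\mathbb Q})^W,\qquad \bar H=(H_1(\bar C_b,\mathbb Q)\otimes\mathfrak h_{\mathbb Q})^W.$$
Let $H^0$ be the kernel of the surjection $H\to\bar H$, which we write $x\mapsto\bar x$. The intersection form tensored with the Killing form gives a skew form $\langle\,,\rangle$ on $H$ and on $\bar H$.

Let $c_{k,\sigma}$ be the lift to $\Sigma_\sigma$ of the counterclockwise boundary of the $k$-th disc. The circles $c_{k,\sigma}$ and $c_{k,\sigma s_k}$ together form the oriented boundary of an annulus. Hence $c_{k,\sigma s_k}=-c_{k,\sigma}$ in homology. Define
$$\delta_k=\tfrac12\sum_{\sigma\in W}c_{k,\sigma}\otimes\sigma\alpha_k^\vee\in H.$$

**Lemma 5.**

*(a) $\dim\bar H=2(N-r)$.*

*(b) The $\delta_k$ are linearly independent and pairwise orthogonal, and*
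$$H^0=\Big\{\sum_k\alpha_k(h)\delta_k:\ h\in\mathfrak h_{\mathbb Q}\Big\}.$$

*(c) Every $\bar\delta_k$ is nonzero.*

*(d) The monodromy around $t_k=0$ is $\tau_k(x)=x+\gamma_k\langle x,\delta_k\rangle\delta_k$ for some $\gamma_k\in\mathbb Q^\times$.*

*Proof.* (a) The cover $\bar C_b\to\mathbb P^1$ has $2N$ branch points, and each inertia group is generated by a reflection. Lift a triangulation having the branch points among its vertices. The $W$-invariant chain complex with coefficients in $\mathfrak h_{\mathbb Q}$ has Euler characteristic
$$r(2-2N)+2N(r-1)=2r-2N.$$
Its homology in degrees $0$ and $2$ is $\mathfrak h_{\mathbb Q}^W=0$.

(b) The circles are disjoint, which gives orthogonality. Take a path from $\infty_1$ to $\infty_{s_k}$ that runs through $\Sigma_1$, the annulus over the $k$-th disc, and $\Sigma_{s_k}$. Its intersection with $\delta_j$ is $\pm\alpha_k^\vee$ for $j=k$ and zero otherwise. This gives independence.

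The kernel of $H_1(C_b)\to H_1(\bar C_b)$ is spanned by the loops around the punctures. These are the classes $\sum_kc_{k,\sigma}$, up to sign. Hence $H^0$ consists of the elements
$$\sum_{k,\sigma}c_{k,\sigma}\otimes\sigma h=\tfrac12\sum_{k,\sigma}c_{k,\sigma}\otimes\sigma(h-s_kh)=\sum_k\alpha_k(h)\delta_k .$$

(c) If $\delta_k\in H^0$, some $h\ne0$ is killed by all $\alpha_j$ with $j\ne k$. But these roots span $\mathfrak h^*$. This is clear if $m\ge2$. If $m=1$, then $r\ge2$, so there is a root $\beta\neq\pm\alpha_k$ not orthogonal to $\alpha_k$. Then $\alpha_k$ lies in the span of $\beta$ and $s_k\beta$.

(d) For $x\in H$, the intersection $x\cdot c_{k,\sigma}\in\mathfrak h_{\mathbb Q}$ equals $\sigma(x\cdot c_{k,1})$. Taking $\sigma=s_k$ shows that $x\cdot c_{k,1}=\epsilon\,\alpha_k^\vee$ for some $\epsilon\in\mathbb Q$.

By (1), the monodromy is the product of the Dehn twists in the annuli over the $k$-th disc. Therefore $\tau_kx=x\pm\epsilon\,\delta_k$, with a fixed sign. Finally, $\langle x,\delta_k\rangle=\frac12|W|(\alpha_k^\vee,\alpha_k^\vee)\,\epsilon$. ∎

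### 3.3. Subgroups of the Prym variety

Let $\Omega_b$ be the space of differentials on $\bar C_b$ that are regular on $C_b$ and have at most simple poles at the $\infty_\sigma$. The generalized Jacobian $J_b=\Omega_b^*/H_1(C_b,\mathbb Z)$ is a semiabelian variety. Let $P_b$ be the identity component of $(J_b\otimes Q^\vee)^W$. Then
$$\operatorname{Lie}P_b=(\Omega_b^*\otimes\mathfrak h)^W,\qquad H_1(P_b,\mathbb Q)=H.$$

The maximal torus $T_b$ of $P_b$ has first rational homology $H^0$. The abelian variety $\bar P_b=P_b/T_b$ has first rational homology $\bar H$. By Lemma 5, $\dim T_b=r$ and $\dim P_b=N$. Integration over the loops around the punctures gives
$$\operatorname{Lie}T_b=\Big\{\omega\mapsto\sum_\sigma(\operatorname{Res}_{\infty_\sigma}\omega)\,\sigma h\ :\ h\in\mathfrak h\Big\}.\tag{2}$$

The identification $\bar H_{\mathbb R}=\operatorname{Lie}\bar P_b$ gives $\bar H_{\mathbb R}$ a complex structure. The quadratic form $\langle x,\sqrt{-1}\,x\rangle$ is definite, by Riemann's relations and positivity of the Killing form on $\mathfrak h_{\mathbb R}$. Consequently
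$$\langle\,,\rangle\text{ is nondegenerate on every complex subspace of }\bar H_{\mathbb R}.\tag{3}$$

**Proposition 6.** *There is a dense subset $\mathbb D^*\subset\mathbb D^\circ$ such that, for $b\in\mathbb D^*$:*

*(a) $P_b$ has no nontrivial affine quotient group;*

*(b) every proper connected algebraic subgroup of $P_b$ is contained in $T_b$.*

*Proof.* Pass to the universal cover of $\mathbb D^\circ$ and identify the spaces $H$ by parallel transport. For each rational subspace $V\subset\bar H$ and each linear map $\phi:H\to\mathbb Q$, consider the following conditions on a point of the cover.

- $V_{\mathbb R}$ is a complex subspace. Equivalently, the complex span of $V$ in $\operatorname{Lie}\bar P_b$ has dimension at most $\frac12\dim V$.
- $\phi$ is the period map of an invariant holomorphic $1$-form on $P_b$.

Periods vary holomorphically, so these countably many conditions define closed analytic subsets. By Baire's theorem, the points lying on none of the proper ones are dense. Let $\mathbb D^*$ be their image, and fix such a point.

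A condition that holds at this point holds on the whole cover. Applying deck transformations, we see that it also holds at this point for all monodromy translates of $V$, or of $\phi$.

*Step 1: $\bar P_b$ is simple.* Let $V\subset\bar H$ be the homology of an abelian subvariety. By (3), $\bar H=V\oplus V^\perp$.

We claim that each $\bar\delta_k$ lies in $V$ or in $V^\perp$. Otherwise, by Lemma 5(d), the complex subspaces $\tau_k^jV_{\mathbb R}$ converge, as $j\to\infty$, to
$$(V\cap\bar\delta_k^\perp)_{\mathbb R}\oplus\mathbb R\bar\delta_k .$$
The limit is a complex subspace, and it is orthogonal to its nonzero vector $\bar\delta_k$. This contradicts (3).

Let $I=\{k:\bar\delta_k\in V\}$. For $h\in\mathfrak h_{\mathbb Q}$, project the relation $\sum_k\alpha_k(h)\bar\delta_k=0$ to $V$. We get $\sum_{k\in I}\alpha_k(h)\bar\delta_k=0$. By Lemma 5(b), there is a unique $h'$ with
$$\alpha_k(h')=\alpha_k(h)\quad(k\in I),\qquad\alpha_k(h')=0\quad(k\notin I).$$
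Every root is therefore an eigenvector of the transpose of the linear map $h\mapsto h'$. Adjacent simple roots have the same eigenvalue, because their sum is a root. Since the Dynkin diagram is connected, the map is scalar. So $I$ is empty or contains every index.

Thus one of the nondegenerate spaces $V$, $V^\perp$ contains all the $\bar\delta_k$. By Lemma 5, they span an isotropic subspace of dimension $N-r=\frac12\dim\bar H$. Hence $V=\bar H$ or $V=0$.

*Step 2: $P_b$ has no nontrivial character.* First observe that an invariant form with rational periods, whose periods vanish on $H^0$, is zero. Indeed, it descends to a holomorphic form on $\bar P_b$ with real periods.

Let $\kappa$ be a character, and let $\phi:H\to\mathbb Q$ be the period map of $d\log\kappa/(2\pi\sqrt{-1})$. Then
$$\phi\circ\tau_k-\phi=\gamma_k\,\phi(\delta_k)\,\langle\,\cdot\,,\delta_k\rangle$$
is also the period map of an invariant form. It is rational and vanishes on $H^0$, so it is zero. By Lemma 5(c) and (3), $\phi(\delta_k)=0$ for all $k$. Hence $\phi(H^0)=0$, and the observation gives $d\log\kappa=0$.

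*Conclusion.* An affine quotient of a semiabelian variety is a torus, so Step 2 proves (a). Let $K$ be a connected subgroup not contained in $T_b$. By Step 1 it surjects onto $\bar P_b$. Then $P_b/K$ is a quotient of $T_b$, so it is trivial by (a). ∎

## 4. Lax equations

Let $X=X(\mu)=\mu z^m+\mathfrak g[z]_{<m}$, and define $\pi:X\to\mathbb B$ by $\pi(L)=\Phi(L(z))$. Note that $\dim X-\dim\mathbb B=N$. Call $L\in\mathfrak g[z]_{\le m}$ *regular* if all its values $L(z)$, and its coefficient $L_m$ of $z^m$, are regular in $\mathfrak g$.

**Lemma 7** (compare [PY, Y]). *The nonregular $L$ form a closed subset of codimension at least $2$, both in $\mathfrak g[z]_{\le m}$ and in $X$. For regular $L$, the map*
$$\mathfrak g[z]_{<m}\to\bigoplus_i\mathbb C[z]_{<md_i},\qquad\dot L\mapsto\big((\nabla_i(L),\dot L)\big)_i$$
*is surjective.*

*Proof.* Nonregularity at a given point of $\mathbb P^1$ has codimension at least $3$ by (F1). Letting the point vary over $\mathbb P^1$ gives the first assertion.

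For regular $L$, (F1) gives an exact sequence of vector bundles on $\mathbb P^1$:
$$\mathfrak g\otimes\mathcal O(-1)\xrightarrow{\operatorname{ad}L}\mathfrak g\otimes\mathcal O(m-1)\to\bigoplus_i\mathcal O(md_i-1)\to0.$$
The kernel of the second map is a quotient of $\mathfrak g\otimes\mathcal O(-1)$, so its $H^1$ vanishes. Hence the second map is surjective on global sections. ∎

Let $X_b$ be the set of regular points of $\pi^{-1}(b)$. By Lemma 7 it is empty or smooth of pure dimension $N$.

For $f=(f_1,\dots,f_r)\in\mathbb C(z)^r$, put $M_f=\sum_if_i(z)\nabla_i(L(z))$. Write $M_f=M_f^++M_f^-$, where $M_f^+$ is polynomial in $z$ and $M_f^-$ vanishes at infinity. Define
$$V_f(L)=[M_f^+,L]=-[M_f^-,L]\in\mathfrak g[z]_{<m}.$$
This is a polynomial vector field on $X$, tangent to every $X_b$.

**Lemma 8.** *Let $b\in\mathbb D^\circ$ and let $Y$ be a connected component of $X_b$. There is an étale morphism $e:Y\to P_b$ that sends each $V_f$ to a constant vector $\xi_f\in\operatorname{Lie}P_b$. For each $L\in Y$, its differential maps $[\mathfrak h,L]$ onto $\operatorname{Lie}T_b$.*

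*Proof.* Apply (F2) to $(L(z),y)$, and near infinity to $(z^{-m}L(z),z^{-m}y)$. This gives a morphism $Y\times\bar C_b\to G/G_+$. Its value at $\infty_\sigma$ is $\sigma^{-1}G_+$, independently of $L$.

Let $\nu$ be a fundamental weight and $E_\nu$ the irreducible module of highest weight $\nu$. Compose the morphism with $G/G_+\to\mathbb P(E_\nu)$, and let $\psi$ denote a local nonvanishing lift to $E_\nu$. By (F1),
$$\nabla_i(L(z))\,\psi=\nu(\nabla_i(y))\,\psi.\tag{4}$$

Fix $\ell\in E_\nu^*$ that is nonzero on every extremal weight line. The equation $\ell(\psi)=0$ defines an algebraic family of effective divisors $D_\nu(L)$ supported in $C_b$. Fix $L^0\in Y$, and let $e_\nu(L)\in J_b$ be the class of $D_\nu(L)-D_\nu(L^0)$. The fundamental weights form a basis of the lattice dual to $Q^\vee$. So the $e_\nu$ are the components of a morphism $e:Y\to J_b\otimes Q^\vee$ with $e(L^0)=0$.

We compute its derivative along $V_f$. By the equivariance in (F2), over $C_b$ we may take $\dot\psi=M_f^+\psi$. The logarithmic derivative of the local equation $\ell(\psi)$ is then the rational function
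$$\kappa=\ell(M_f^+\psi)/\ell(\psi)$$
on $\bar C_b$.

Let $\omega\in\Omega_b$, and let $g$ be a primitive of $\omega$ near a point of $D_\nu(L)$. The sum of the values of $g$ at the nearby points of the moving divisor is
$$\frac1{2\pi\sqrt{-1}}\oint g\,d\log\ell(\psi).$$
Its derivative is $\operatorname{Res}(g\,d\kappa)=-\operatorname{Res}(\kappa\omega)$. Summing over $D_\nu(L)$ and applying the residue theorem gives
$$de_\nu(V_f)(\omega)=\sum_\sigma\operatorname{Res}_{\infty_\sigma}\kappa\omega.$$

The function $\ell(M_f^-\psi)/\ell(\psi)$ vanishes at each $\infty_\sigma$, where $\omega$ has at most a simple pole. So we may replace $M_f^+$ by $M_f$ in these residues. By (4), $de(V_f)=\xi_f$, where
$$\xi_f(\omega)=\sum_\sigma\operatorname{Res}_{\infty_\sigma}\sum_if_i(z)\nabla_i(y)\,\omega .$$
The vector $\xi_f\in\Omega_b^*\otimes\mathfrak h$ is $W$-invariant and independent of $L$.

The $\xi_f$ span $\operatorname{Lie}P_b$. To see this, let $\eta$ be an element of the dual space $(\Omega_b\otimes\mathfrak h)^W$. Its pairing with $\xi_f$ is
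$$|W|\sum_i\operatorname{Res}_{\infty_1}f_i(z)\,(\nabla_i(y),\eta).$$
If this vanishes for all $f$, then $(\nabla_i(y),\eta)=0$ for all $i$. Hence $\eta=0$ by (F1).

Since $\dim Y=N=\dim P_b$, the differential $de$ is everywhere an isomorphism onto $\operatorname{Lie}P_b$. Therefore $e(Y)\subset P_b$ and $e$ is étale.

Finally, write $h\in\mathfrak h$ as $\sum h_i\nabla_i(\mu)$ and take $f_i=h_iz^{-m(d_i-1)}$. Then $M_f^+=h$ and $\xi_f(\omega)=\sum_\sigma(\operatorname{Res}_{\infty_\sigma}\omega)\,\sigma h$. The last assertion follows from (2). ∎

Call $L\in X$ *good* if it is regular and $\pi(L)\in\mathbb D^*$. On the regular locus $\pi$ is a submersion, so it is open and its image meets $\mathbb D^\circ$. The good points are thus dense in a nonempty analytic open subset of $X$. In particular they are Zariski dense in $X$.

**Proposition 9.** *Let $L$ be good, let $b=\pi(L)$, and let $Y$ be the component of $X_b$ through $L$. Suppose $V_f(L)\notin[\mathfrak h,L]$. Then every finite-dimensional $V_f$-stable space $F$ of regular functions on $Y$ consists of constants.*

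*Proof.* Let $\varepsilon:Y\to F^*$ be the evaluation map. Let $\Gamma$ be the Zariski closure of the image of $(e,\varepsilon):Y\to P_b\times F^*$. It is irreducible of dimension $N$.

The group $P_b\times GL(F^*)$ acts on $P_b\times F^*$. The map $(e,\varepsilon)$ sends $V_f$ to the vector field of the Lie algebra element $(\xi_f,(V_f|_F)^*)$. This field is therefore tangent to $\Gamma$. So the element lies in the Lie algebra of the stabilizer $K$ of $\Gamma$, which is an algebraic subgroup.

By Lemma 8, $\xi_f\notin\operatorname{Lie}T_b$. By Proposition 6(b), $K$ projects onto $P_b$. Hence $P_b/(K\cap P_b)$ is a quotient of $K/(K\cap P_b)$. The latter group embeds in $GL(F^*)$, so $P_b/(K\cap P_b)$ is affine. Proposition 6(a) now gives $P_b\subset K$.

Thus $\Gamma$ is stable under translation by $P_b$. Since it is irreducible of dimension $\dim P_b$, we have $\Gamma=P_b\times\{\text{point}\}$. So $\varepsilon$ is constant. ∎

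## 5. Poisson centralizers

In case (G), put $m=n-1$ and identify $\mathfrak q^*$ with $\mathfrak g[z]_{\le m}$. In case (S), put $p=z$ and $n=m=1$, and identify $\mathfrak q^*$ with $X(\mu)=\mu z+\mathfrak g$. In both cases the pairing is
$$L(x)=\sum_{p(z_0)=0}\operatorname{Res}_{z_0}\frac{(L(z),x(z))}{p(z)}\,dz\qquad(x\in\mathfrak q).$$
The coadjoint action is the adjoint action on $L\bmod p$. Up to an overall sign, the Hamiltonian vector field of $a\in S(\mathfrak q)$ is
$$v_a(L)=[d_La,L]\bmod p .$$

If $N=m|R_+|=1$, then $\mathfrak g=\mathfrak{sl}_2$. In case (G) we then have $n=2$, and the invariants are generated by the three scalar products of two vectors. In case (S) they are generated by $\mathfrak h$ and $\Phi_1$. In both cases $S(\mathfrak q)^{\mathfrak k}=Z$ and $U(\mathfrak q)^{\mathfrak k}=\mathcal Z$, so Theorem 1 is vacuous. From now on assume $N>1$.

**Generators.** Put $b_i(z)=\Phi_i(L(z))$. For $\dot L\in\mathfrak g[z]_{<n}$, $x\in\mathfrak g$ and $p(w)\ne0$, the residue theorem gives
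$$\sum_{p(z_0)=0}\operatorname{Res}_{z_0}\frac{(\dot L(z),x)}{p(z)(w-z)}\,dz=\frac{(\dot L(w),x)}{p(w)}.\tag{5}$$
In case (G) it follows that
$$\operatorname{ev}_w(\bar S_i)=b_i(w)/p(w)^{d_i}.\tag{6}$$
So in both cases $B$ is generated by the coefficients of the $b_i$, and $B\subset\operatorname{gr}\mathcal B$.

Put $\tilde B=B\cdot S(\mathfrak k)$.

- In case (S), the coefficients of $z^{d_i-1}$ in the $b_i$ span $\mathfrak h$. So $\tilde B=B$, and it is generated by the nonleading coefficients of the $b_i$.
- In case (G), the element $x\in\mathfrak k$ is the function $(x,L_m)$. So $\tilde B$ is generated by the nonleading coefficients of the $b_i$ together with the coordinates of $L_m$.

These generators are homogeneous. By Lemma 7 their differentials are independent at every regular $L$. By (F3), $\tilde B$ is algebraically closed in $S(\mathfrak q)$. It also follows that $\tilde B^{\mathfrak k}=B$, and that $B$ is freely generated by the nonconstant coefficients of the $b_i$.

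By (F4), $Z$ is generated by the $n$ coefficients of each $b_i\bmod p$ and the highest nonconstant coefficient of each $b_i$. These are $(n+1)r$ independent linear combinations of the free generators of $B$. Counting generators, we find that $B$ is a polynomial ring in $N-r>0$ variables over $Z$.

**Hamiltonian fields.** By (5), the differential of $b_i(w)$ is $p(w)\nabla_i(L(w))/(w-z)$. Its Hamiltonian field is
$$p(w)\,\frac{[\nabla_i(L(w)),L(z)]}{w-z},$$
which is already a polynomial of degree less than $m$. On $X(\mu)$ this is the field $V_f$ with $f_i=p(w)/(z-w)$ and the other components zero.

The $b_i(w)$ generate $B$. Hence, for every $a\in B$, the field $v_a$ annihilates $\tilde B$ and coincides on each $X_b$ with some $V_f$. Here and below, in case (G), $\mu$ ranges over all regular elements of $\mathfrak h$.

Note also that, for $L\in X(\mu)$, the Hamiltonian fields of the generators of $S(\mathfrak k)^{\mathfrak k}$ span $[\mathfrak h,L]$. In case (G) these fields are the $[\nabla_i(\mu),L]$.

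**Proposition 10.** *Let $a\in B\setminus Z$ and $u\in S(\mathfrak q)$. Suppose that*
$$\sum_{j=0}^sc_j\,v_a^j(u)=0,\qquad c_j\in B,\quad c_s\ne0.$$
*Then $u\in\tilde B$.*

*Proof.* Let $O\subset\mathfrak q^*$ be the Zariski open set on which:

- $c_s\ne0$;
- the Poisson tensor has corank $nr$;
- the differentials of $a$ and of the free generators of $Z$ are linearly independent.

This set is nonempty, since $a$ is transcendental over $Z$. In case (G) it is $G$-stable.

On $O$ the kernel of the Poisson tensor is spanned by the differentials of the central generators in (F4). Let $L\in O\cap X(\mu)$. If $v_a(L)$ belonged to $[\mathfrak h,L]$, then $d_La$ would be a combination of differentials of generators of $Z$. So $v_a(L)\notin[\mathfrak h,L]$.

Suppose in addition that $L$ is good, and let $Y$ be the component of $X_{\pi(L)}$ through $L$. The $c_j$ are constant on $Y$, and $c_s$ is nonzero there. Hence the restrictions to $Y$ of all the $v_a^j(u)$ span a finite-dimensional $v_a$-stable space. By Proposition 9, $u$ is constant on $Y$. Therefore
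$$d_Lu\text{ is a combination of the differentials of the generators of }\tilde B.\tag{7}$$

In case (S), this proves (7) on a Zariski dense set. In case (G), every $G$-translate of $u$ satisfies the same hypothesis. So (7) also holds at all $G$-translates of the good points of $O$. These are Zariski dense, because $G\cdot\bigcup_\mu X(\mu)$ is dense in $\mathfrak q^*$.

By the Jacobian criterion, $u$ is algebraic over $\tilde B$. Hence $u\in\tilde B$. ∎

Applying Proposition 10 to the relation $v_a(u)=0$ proves **Theorem 1(a)**.

## 6. Centralizers in enveloping algebras

We write $\bar u$ for the symbol of $u$. We repeatedly use the fact that subspaces $\mathcal C\subset\mathcal C'$ with $\operatorname{gr}\mathcal C'\subset\operatorname{gr}\mathcal C$ are equal.

**Proof of Theorem 1(b).** Let $\mathcal B'$ be the centralizer of $\mathcal B$ in $U(\mathfrak q)^{\mathfrak k}$. Since $B\ne Z$, part (a) gives
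$$\operatorname{gr}\mathcal B'\subset\tilde B^{\mathfrak k}=B\subset\operatorname{gr}\mathcal B .$$
Hence $\mathcal B'=\mathcal B$, $\operatorname{gr}\mathcal B=B$ and $\mathcal Z\subset\mathcal B$. Symmetrization shows that $Z\subset\operatorname{gr}\mathcal Z$.

Let $a\in\mathcal B\setminus\mathcal Z$. Write $a=a'+\zeta$, with $\zeta\in\mathcal Z$ and $a'$ of the least possible degree. Then $\bar a'\in B\setminus Z$. Let $u\ne0$ commute with $a$. We show that $\bar u\in\tilde B$.

Choose a finite-dimensional $\operatorname{ad}\mathfrak k$-stable subspace $E$ containing $u$. The space $E\,U(\mathfrak k)$ is a $U(\mathfrak k)$-bimodule. Let $M$ be the sum of its $\operatorname{ad}\mathfrak k$-isotypic components of the types occurring in $E$.

The space $M$ is stable under left and right multiplication by the centre of $U(\mathfrak k)$. It is finitely generated as a right module over that centre. This is clear for $\mathfrak k=\mathfrak h$. For $\mathfrak k=\mathfrak g$ it follows from (F1), since only finitely many isotypic components of $U(\mathfrak g)$ contribute to a given type in $E\otimes U(\mathfrak g)$.

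Thus $M\mathcal Z$ is a $\mathcal Z$-bimodule that contains $u$ and is finitely generated on the right. Since $\mathcal Z$ is a commutative domain, the elements $(\operatorname{ad}\zeta)^ju$ are linearly dependent over $\mathcal Z$ on the right. From $[a,u]=0$ and $[a',\zeta]=0$ we get $(\operatorname{ad}a')^ju=(-\operatorname{ad}\zeta)^ju$. So there is a relation
$$\sum_j(\operatorname{ad}a')^j(u)\,c_j=0,\qquad c_j\in\mathcal Z\text{ not all zero}.$$

For $c_j\ne0$, the $j$-th term lies in filtration degree $\deg u+j(\deg a'-1)+\deg c_j$. Its image in that graded piece is $\{\bar a',\cdot\}^j(\bar u)\,\bar c_j$. Passing to the largest of these degrees gives a relation of the form required in Proposition 10. Hence $\bar u\in\tilde B$.

The centralizer of $a$ contains $\mathcal B\cdot U(\mathfrak k)$, whose associated graded contains $\tilde B$. So the two are equal. If $u$ is also $\mathfrak k$-invariant, then $\bar u\in\tilde B^{\mathfrak k}=B$. This gives the second assertion. ∎

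The same proof, with $\zeta=0$, applies to any $a\in\mathcal B$ whose symbol is not in $Z$.

**Proof of Corollary 2.** (a) For distinct $i,j,k$,
$$[H_i,\Omega^{(jk)}]=\Big(\frac1{z_i-z_j}-\frac1{z_i-z_k}\Big)[\Omega^{(ij)},\Omega^{(jk)}]\ne0.$$
Since $\Omega^{(jk)}$ is $\mathfrak g$-invariant, $H_i\notin\mathcal Z$. Theorem 1(b) applies.

(b) Any two $\mathfrak h$-invariant lifts of $q_h$ differ by an element of $\mathfrak h+\mathbb C\subset\mathcal A_\mu$. So the expression $q_h$, read in $U(\mathfrak g)$, lies in $\mathcal A_\mu$. The quadratic part of $Z$ is $\mathbb C\Phi_1+S^2\mathfrak h$, which contains $q_h$ only for $h\in\mathbb C\mu$. The remark above applies.

(c) Let $\mathcal C$ be another lift of the stated kind. In case (S) it contains $\mathfrak h$, so in both cases $\mathcal C\subset U(\mathfrak q)^{\mathfrak k}$. In case (S) with $\mathfrak g=\mathfrak{sl}_2$, we have $U(\mathfrak g)^{\mathfrak h}=\mathcal A_\mu$, and we are done.

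Otherwise $B\setminus Z$ contains a homogeneous quadratic element. In case (S), take $q_h$ with $h\notin\mathbb C\mu$. In case (G), the coefficients of $b_1$ span a space of dimension $2n-1$. It meets $Z$ in dimension $n+1<2n-1$.

The lifts of this element in $\mathcal C$ and in $\mathcal B$ differ by a $\mathfrak k$-invariant of degree at most $1$. Such an invariant lies in $\mathbb C$ in case (G) and in $\mathfrak h+\mathbb C$ in case (S). So it lies in both algebras. Thus $\mathcal C$ contains an element of $\mathcal B$ with symbol outside $Z$. It follows that $\mathcal C\subset\mathcal B$, and comparing associated graded algebras gives equality. ∎

## 7. The universal algebra

**Proof of Theorem 3(a).** Let $a\in A$ be nonconstant, and let $u\in S(\mathfrak g_-)$ satisfy $\{a,u\}=0$. Choose $K\ge1$ such that:

- $a$ is a polynomial in the $\partial^k\bar S_i$ with $k<K$;
- $\{\bar S_1,u\}$ involves only variables $x[-k]$ with $k\le K$.

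Take any monic $p$ of degree $n=K+2$ and any $w$ with $p(w)\ne0$.

By (6), the elements $\operatorname{ev}_w(\partial^k\bar S_i)$ with $k<K$ span the same space as the coefficients of $b_i\bmod(z-w)^K$. We have $K+n=2(n-1)\le(n-1)d_i$. By the Chinese remainder theorem, these $K$ coefficients, the $n$ coefficients of $b_i\bmod p$, and the leading coefficient of $b_i$ are linearly independent. Hence the $\operatorname{ev}_w(\partial^k\bar S_i)$ with $k<K$ are algebraically independent over $Z$. In particular $\operatorname{ev}_w(a)\in B\setminus Z$.

By Theorem 1(a), $\operatorname{ev}_w(u)\in\tilde B$. Therefore $\operatorname{ev}_w\{\bar S_1,u\}=0$. The elements $(w-z)^{-k}$ with $1\le k\le n$ form a basis of $\mathbb C[z]/(p)$. So $\operatorname{ev}_w$ is injective on polynomials in the $x[-k]$ with $k\le n$. It follows that $\{\bar S_1,u\}=0$, and then $u\in A$ by [R1].

If $a\in\mathcal A$ is nonscalar, its symbol is a nonconstant element of $A$. Its centralizer therefore contains $\mathcal A$ and has associated graded contained in $A$. So it equals $\mathcal A$. ∎

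**Proof of Theorem 3(b).** The algebra $\mathcal C$ contains elements $S_1+y$ and $\partial S_1+y'$ with $y,y'\in\mathfrak g_-$. The degree $2$ part of their commutator gives
$$\{\bar S_1,y'\}+\{y,\partial\bar S_1\}=0.$$
Write $y=\sum_ly_l[-l]$, and note that $\partial\bar S_1=-2\sum_cx_c[-1]x_c[-2]$. Reducing modulo the ideal generated by $\mathfrak g[-1]$ gives
$$\sum_{l,c}[y_l,x_c][-l-1]\;x_c[-2]=0.$$

Terms with different $l$ have different degrees in $t$, so they vanish separately. For $l\ge2$, the $l$-th term is the tensor $\sum_c[y_l,x_c]\otimes x_c$, which vanishes only if $y_l=0$. Thus $y=2\chi[-1]$ for some $\chi\in\mathfrak g$, and
$$S_1+y=\varphi_\chi(S_1)-(\chi,\chi).$$
By (a), the centralizer of this element is $\varphi_\chi(\mathcal A)$. Hence $\mathcal C\subset\varphi_\chi(\mathcal A)$.

Each $\varphi_\chi$ induces the identity on $S(\mathfrak g_-)$, so $\operatorname{gr}\varphi_\chi(\mathcal A)=A$. If also $\mathcal C\subset\varphi_{\chi'}(\mathcal A)$, then $(\chi-\chi')[-1]\in\varphi_{\chi'}(\mathcal A)$. Since $A$ has no nonzero homogeneous element of degree $1$, we get $\chi=\chi'$. Finally, if $\operatorname{gr}\mathcal C=A$, the inclusion $\mathcal C\subset\varphi_\chi(\mathcal A)$ is an equality. ∎
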